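\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, geometry, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\ep}{\varepsilon}

\title[Multidimensional Fermi--Pasta--Ulam lattices]{Quasi-periodic motion in multidimensional Fermi--Pasta--Ulam lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fermi--Pasta--Ulam lattice, KAM theory, roots of unity. 37J40, 70H08, 11R18}

\begin{document}

\begin{abstract}
Nishida conjectured, and Rink proved, that almost all low-energy motions of the Fermi--Pasta--Ulam chain with fixed ends are quasi-periodic. We prove the corresponding statement for every plane rectangular lattice with odd coprime side lengths, and for infinitely many boxes in each higher dimension. The main step is to show that the normal frequencies of these lattices are linearly independent over $\Q$.
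\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fermi--Pasta--Ulam lattice} with sides $N_1,\ldots,N_d\ge 3$ and fixed boundary consists of one particle at each point of the box
$$
\Lambda=\{1,\ldots,N_1-1\}\times\cdots\times\{1,\ldots,N_d-1\}\subset\Z^d .
$$
The particle at $x$ has displacement $q_x\in\R$ and momentum $p_x\in\R$, and we set $q_x=0$ for $x\notin\Lambda$. A \emph{bond} is a pair $e=(x,x')$ with at least one end in $\Lambda$, where $x'-x$ is a standard basis vector. Writing $\nabla q(e)=q_{x'}-q_x$, the Hamiltonian is
\begin{equation}\label{eq-H}
H=\frac12\sum_{x\in\Lambda}p_x^2+\sum_e V\bigl(\nabla q(e)\bigr),
\qquad
V(r)=\frac{r^2}{2}+\frac{\alpha r^3}{3}+\frac{\beta r^4}{4}+O(r^5),
\end{equation}
where $V$ is real analytic near $0$. The case $\alpha=0$, $\beta\neq0$ is called the \emph{$\beta$-model}. By a \emph{KAM torus} we mean an invariant torus of dimension $|\Lambda|$ on which the flow is quasi-periodic.

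The quadratic part of the potential energy is given by the Dirichlet Laplacian $L$ of $\Lambda$, which is an integer matrix. Its eigenvectors, the \emph{modes}, are also indexed by $k\in\Lambda$. Its eigenvalues are the squares of the \emph{frequencies}
\begin{equation}\label{eq-omega}
\omega_k=\Bigl(2d-2\cos\frac{k_1\pi}{N_1}-\cdots-2\cos\frac{k_d\pi}{N_d}\Bigr)^{1/2}.
\end{equation}

In the experiment of Fermi, Pasta, Ulam and Tsingou \cite{fpu}, a chain ($d=1$) failed to share its energy among its modes. Nishida \cite{nis} proposed to explain this by KAM theory. He verified the twist condition for the $\beta$-model on the assumption that the frequencies have no resonances of low order. By a theorem of Hemmer \cite{hem}, the frequencies of the chain are linearly independent over $\Q$ precisely when $N_1$ is a prime or a power of $2$. The statement that, for every $N_1$, the proportion of phase space filled by KAM tori tends to one at low energy became known as Nishida's conjecture. It was proved by Rink \cite{rin2}, following his work on periodic chains \cite{rin1}. Henrici and Kappeler \cite{hk1,hk2} extended the analysis to $\alpha\neq0$.

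Much less is known when $d\ge2$. There are numerical studies, such as that of Benettin \cite{ben}, and Gallone and Pasquali \cite{gp} proved metastability results on finite time intervals. We know of no earlier theorem of Nishida's type for a family of lattices of dimension $d\ge2$. One obstacle is arithmetic. For $d=1$ the square root in \eqref{eq-omega} can be extracted, and a resonance is a linear relation between sines of rational angles, to which the method of Conway and Jones \cite{cj} applies. For $d\ge2$ it is a linear relation between \emph{square roots} of sums of cosines.

We call the box \emph{admissible} if either
\begin{enumerate}
\item[(a)] $d=2$, and $N_1$, $N_2$ are odd and coprime; or
\item[(b)] $d\ge3$, and $N_1,\ldots,N_d$ are pairwise coprime and prime to $6$.
\end{enumerate}
We prove the following multidimensional form of Nishida's conjecture.

\begin{thm}\label{thm-kam}
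Let the box be admissible, and if $d\ge3$ suppose also that $\det L$ is odd. There is a finite set $Z\subset\R\setminus\{0\}$, depending only on the box, with the following property. If $\beta\neq0$ and $\alpha^2/\beta\notin Z$, then the union of the KAM tori of \eqref{eq-H} has Lebesgue density one at the equilibrium $p=q=0$. In particular, this holds for the $\beta$-model.
\end{thm}

For $d\ge 3$ the hypotheses hold, for example, when $N_1,\ldots,N_d$ are distinct primes greater than $3$, with $N_j\equiv3\pmod 4$ for $j<d$ and $N_d\equiv5\pmod 8$; see Lemma~\ref{lem-det}. Theorem~\ref{thm-kam} rests on the following analogue of Hemmer's theorem. In contrast to the chain, the sides may have many prime factors.

\begin{thm}\label{thm-ind}
If the box is admissible, then the frequencies $\omega_k$, $k\in\Lambda$, are linearly independent over $\Q$. In particular, the frequencies of a rectangle with odd sides are linearly independent over $\Q$ if and only if the sides are coprime.
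\end{thm}

The ``only if'' part is immediate: if $g\ge3$ divides both sides, then the modes $(N_1/g,\,2N_2/g)$ and $(2N_1/g,\,N_2/g)$ have the same frequency. For a generic potential we also obtain a result with no condition on $\det L$.

\begin{cor}\label{cor-generic}
For each admissible box there is a non-zero polynomial $P$ in finitely many of the Taylor coefficients of $V$ of order at least three, such that if $P\neq0$ then the KAM tori of \eqref{eq-H} fill a set of positive measure in every neighbourhood of the equilibrium.
\end{cor}

We do not treat boxes with an even side. There coprimality does not imply independence: for $(N_1,N_2)=(6,5)$ the identity $\cos(\pi/5)-\cos(2\pi/5)=1/2$ gives $\omega_{(3,1)}=\omega_{(2,2)}$. We also leave open the conclusion of Theorem~\ref{thm-kam} for resonant boxes, such as squares, and for $\beta=0$.

Section~\ref{sec-background} recalls the results we need from KAM theory and derives the congruence on which the proof is based. Section~\ref{sec-outline} describes the strategy. Theorem~\ref{thm-ind} is proved for $d=2$ in Section~\ref{sec-two} and for $d\ge3$ in Section~\ref{sec-three}. Theorem~\ref{thm-kam} and Corollary~\ref{cor-generic} are deduced in Section~\ref{sec-twist}.

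\medskip

\section{Background}\label{sec-background}

\subsection{Normal modes and KAM theory}
An orthonormal basis of eigenvectors of $L$ is
$$
\psi_k(x)=\prod_{j=1}^d\sqrt{\frac2{N_j}}\,\sin\frac{k_jx_j\pi}{N_j},\qquad k\in\Lambda .
$$
Write $q=\sum Q_k\psi_k$ and $p=\sum P_k\psi_k$, and introduce actions and angles by
$$
Q_k=\sqrt{2I_k/\omega_k}\,\sin\vartheta_k,\qquad P_k=\sqrt{2I_k\omega_k}\,\cos\vartheta_k .
$$
The quadratic part of $H$ is then $\sum\omega_kI_k$. If the frequencies are linearly independent over $\Q$, a formal symplectic change of coordinates brings $H$ to its \emph{Birkhoff normal form}
$$
\mathcal B(I)=\sum_k\omega_kI_k+\mathcal B_2(I)+\mathcal B_3(I)+\cdots ,
$$
where $\mathcal B_m$ is homogeneous of degree $m$. The coefficients of $\mathcal B_m$ are polynomials in the Taylor coefficients of $V$ of order at most $2m$. We use the following two results about a real analytic Hamiltonian near an elliptic equilibrium.

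\begin{thm}[see \cite{akn,pos}]\label{thm-arnold}
Suppose that the frequencies are linearly independent over $\Q$ and that the quadratic form $\mathcal B_2$ is non-degenerate. Then the union of the KAM tori has Lebesgue density one at the equilibrium.
\end{thm}

\begin{thm}[R\"ussmann \cite{rus}; see also \cite{efk}]\label{thm-russmann}
Suppose that the frequency vector is Diophantine and that there is no non-zero real vector $v$ for which the formal series $\partial_v\mathcal B$ vanishes. Then the KAM tori fill a set of positive measure in every neighbourhood of the equilibrium.
\end{thm}

Our frequencies are algebraic. By Liouville's inequality, they form a Diophantine vector as soon as they are linearly independent over $\Q$.

\medskip

\subsection{Cyclotomic integers modulo $2$}
From now on the sides are odd and pairwise coprime. Put $N=N_1\cdots N_d$, let $\xi_n=e^{2\pi i/n}$, and set
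$$
K=\Q(\xi_N),\qquad R_j=\Z[\xi_{N_j}]/(2),\qquad R=\Z[\xi_N]/(2)=R_1\otimes\cdots\otimes R_d .
$$
Tensor products are taken over $\F_2$, and the last equality uses coprimality.

Since $2$ is unramified, $R_j$ is a product of finite fields. We regard its elements as functions on the set $\Omega_j$ of ring homomorphisms $R_j\to\overline\F_2$, and elements of $R$ as functions on $\Omega_1\times\cdots\times\Omega_d$. A point of $\Omega_j$ is a choice of a primitive $N_j$th root of unity in $\overline\F_2$. An element is a unit if and only if it vanishes nowhere. A constant function in $R_j$ equals $0$ or $1$, because $\Omega_j$ is stable under composition with squaring. We write $\overline R_j=R_j/\F_2$ for the vector space of elements modulo constants, and $\overline y$ for the class of $y$.

For a mode $k$ write
$$
e^{ik_j\pi/N_j}=\ep_j\zeta_j,\qquad \ep_j=(-1)^{k_j},\qquad s_j=\zeta_j+\zeta_j^{-1}.
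$$
Then $\zeta_j\ne1$ is an $N_j$th root of unity, and
\begin{equation}\label{eq-square}
\omega_k^2=2d-\ep_1s_1-\cdots-\ep_ds_d .
\end{equation}
Modes correspond bijectively to choices of the \emph{signs} $\ep_j$ and the pairs $\{\zeta_j,\zeta_j^{-1}\}$. By the \emph{order} of $s_j$ we mean the order of $\zeta_j$. We use the same letter for $s_j$ and its image in $R_j$, and we mark the data of a second mode $k'$ with primes.

\begin{lem}\label{lem-values}
Let $s=\zeta+\zeta^{-1}$ and $s'=\zeta'+\zeta'^{-1}$ in $R_j$, where $\zeta,\zeta'\ne1$ are $N_j$th roots of unity. Let $n$ be the order of $s$.
\begin{enumerate}
\item[(a)] The function $s$ takes exactly $\varphi(n)/2$ values. None of them is zero, and each of them determines $n$. For $n=3,5,7,9$ they are the roots of
$$
X+1,\qquad X^2+X+1,\qquad X^3+X^2+1,\qquad X^3+X+1
$$
respectively.
\item[(b)] If $s$ and $s'$ agree at one point, then $\zeta'=\zeta^{\pm1}$.
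\item[(c)] If $s+s'=1$, then $5\mid N_j$.
\item[(d)] Suppose $ss'=1$. If $3\nmid N_j$, then $s$ and $s'$ have order $5$. If $5\nmid N_j$, then they have order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
The values of $s$ are the elements $z+z^{-1}$ with $z\in\overline\F_2$ of order $n$, and $z+z^{-1}$ determines $\{z,z^{-1}\}$. The four polynomials are the reductions of the minimal polynomials of $2\cos(2\pi/n)$. This gives (a). Part (b) follows because each point of $\Omega_j$ is injective on the $N_j$th roots of unity.

If $3\nmid N_j$, then $\xi_{N_j}\mapsto\xi_{N_j}^3$ induces an automorphism $\sigma_3$ of $R_j$. If $5\nmid N_j$, we similarly have $\sigma_5$. They satisfy
$$
\sigma_3(s)=s(s+1)^2,\qquad \sigma_5(s)=s(s^2+s+1)^2 .
$$
Applying $\sigma_5$ to $s+s'=1$ gives $(s^2+s+1)^2=1$. Then $ss'=s^2+s=0$, contrary to (a), which proves (c). Applying $\sigma_3$ to $ss'=1$ gives $s+s'=1$, and so $s^2+s+1=0$. Applying $\sigma_5$ to $ss'=1$ gives $(s^2+s+1)^4=s^4$, and so $s=1$. This proves (d).
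\end{proof}

\medskip

\subsection{A congruence for equivalent modes}
We say that $k$ and $k'$ are \emph{equivalent} if $\omega_k\omega_{k'}\in K$. The next lemma is the usual argument for independence of square roots, as in Besicovitch's theorem \cite{bes}.

\begin{lem}\label{lem-classes}
If $\sum c_k\omega_k=0$ with $c_k\in\Q$, then the sum over each equivalence class vanishes.
\end{lem}

\begin{proof}
The frequencies generate a Galois extension of $K$. Its group acts on each $\omega_k$ by a character with values $\pm1$, and two modes give the same character exactly when they are equivalent. Eigenspaces for distinct characters are independent.
\end{proof}

To detect equivalence we use the Fermat quotient at the prime $2$. This is a $p$-derivation, as used by Buium \cite{bui} to study torsion points on curves; conjugation by $\xi\mapsto\xi^2$ is also the basis of the method of Beukers and Smyth \cite{bs}. For a mode $k$ put $\eta_j=(1+\ep_j)/2$, and define elements of $R$ by
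$$
u=\sum_js_j,\qquad w=\sum_{i<j}s_is_j+\sum_j\eta_js_j^2 .
$$

\begin{lem}\label{lem-main}
If $k$ and $k'$ are equivalent, then
\begin{equation}\label{eq-main}
u^2w'=u'^2w\quad\text{in } R .
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma$ be the automorphism of $K$ with $\sigma(\xi_N)=\xi_N^2$. For $y\in\Z[\xi_N]$ we have $\sigma(y)\equiv y^2\pmod 2$, and we let $\delta(y)\in R$ be the class of $(y^2-\sigma(y))/2$. Since $\sigma$ is multiplicative,
$$
\delta(yz)=y^2\delta(z)+z^2\delta(y).
$$
In particular $\delta$ vanishes on squares.

Let $y=\omega_k^2$, which reduces to $u$ by \eqref{eq-square}. We have $\sigma(s_j)=s_j^2-2$, and $d+\sum\ep_j$ is even. Hence, modulo $4$,
$$
y^2\equiv\sum_js_j^2+2\sum_{i<j}s_is_j,\qquad \sigma(y)\equiv-\sum_j\ep_js_j^2 .
$$
Therefore $\delta(\omega_k^2)=w$. If $k$ and $k'$ are equivalent, then the algebraic integer $\omega_k\omega_{k'}$ lies in $\Z[\xi_N]$. Thus $\delta(\omega_k^2\omega_{k'}^2)=0$, which is \eqref{eq-main}.
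\end{proof}

\medskip

\section{Outline of the proof of Theorem~\ref{thm-kam}}\label{sec-outline}

We have to check the two hypotheses of Theorem~\ref{thm-arnold}. Lemmas~\ref{lem-classes} and~\ref{lem-main} reduce a resonance involving any number of modes to equation \eqref{eq-main}, which involves only two modes and no square roots. The argument has three steps.
\medskip

\emph{Step 1: Independence for $d=2$.} We solve \eqref{eq-main} according to the signs of the two modes. Apart from some modes with orders $(3,5)$, distinct equivalent modes have opposite signs. So a class has at most three elements, and we check directly that their frequencies are independent.
\medskip

\emph{Step 2: Independence for $d\ge3$.} The terms of \eqref{eq-main} that involve three different coordinates give an identity between tensors. Starting from this identity, we show that distinct modes are never equivalent.
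\medskip

\emph{Step 3: The twist condition.} For the $\beta$-model the matrix of $\mathcal B_2$, suitably scaled, is congruent modulo $2$ to the diagonal matrix with entries $\omega_k^4$. Hence it is non-singular whenever $\det L$ is odd.

\medskip

\section{The case $d=2$}\label{sec-two}

Interchanging the sides if necessary, we suppose that $3\nmid N_2$. We write $s=s_1$ and $t=s_2$, so $t$ is never constant. In this section we prove the following.

\begin{prop}\label{prop-two}
If $N_1$ and $N_2$ are odd and coprime, then the frequencies are linearly independent over $\Q$.
\end{prop}

The orders of $s$ and $t$ are different, so $u=s+t$ vanishes nowhere by Lemma~\ref{lem-values}(a). Thus \eqref{eq-main} says that $w/u^2=w'/u'^2$. With $r=s/(s+t)$ we find
\begin{equation}\label{eq-two}
\frac{w}{u^2}=
\begin{cases}
r+r^2+\eta_2&\text{if }\ep_1=\ep_2,\\
r+\eta_2&\text{if }\ep_1\neq\ep_2.
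\end{cases}
\end{equation}

\subsection{Technical lemmas}

\begin{lem}\label{lem-ratio}
If $\omega_{k'}/\omega_k$ is rational, then $k=k'$.
\end{lem}

\begin{proof}
Both $\omega_k^2$ and $\omega_{k'}^2$ are units modulo $2$. So the ratio is a quotient of odd integers, and $\omega_k^2\equiv\omega_{k'}^2\pmod 4$. In particular $s+s'=t+t'$ in $R$, and this function is constant. The constant is $0$ by Lemma~\ref{lem-values}(c), since $5$ does not divide both sides. By Lemma~\ref{lem-values}(b), we then have $s=s'$ and $t=t'$ in $K$. The congruence now reads
$$
(\ep_1-\ep_1')s+(\ep_2-\ep_2')t\equiv0\pmod 4 .
$$
As $s$, $t$ and $s+t$ are non-zero in $R$, the signs agree.
\end{proof}

A few modes of small order will be separated by their norms.

\begin{lem}\label{lem-small}
The modes $k$ and $k'$ are inequivalent in each of the following cases.
\begin{enumerate}
\item[(a)] Both have orders $(3,5)$, and their signs are $(+,+)$ and $(-,-)$.
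\item[(b)] Both have orders $(3,7)$, with $\ep_1=\ep_2$ and $\ep_1'\neq\ep_2'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\Q(t)$ and $y=\omega_k^2\omega_{k'}^2\in E$, and suppose $\sqrt y\in K$. Then $E(\sqrt y)$ is Galois over $\Q$, so $y\,\tau(y)$ is a square in $E$ for every $\tau\in{\rm Gal}(E/\Q)$. It follows that no prime $\ell$ unramified in $E$ divides ${\rm N}_{E/\Q}(y)$ exactly once. Indeed, such a prime would split completely, and $y\,\tau(y)$ would have valuation one at a prime above $\ell$ for $\tau\neq1$.

Here $\omega_k^2=4+\ep_1-\ep_2t$. The minimal polynomial of $t$ over $\Q$ is $X^2+X-1$ in case (a) and $X^3+X^2-2X-1$ in case (b). This gives the following norms.
$$
\begin{array}{|c|c|c|c|c|}
\hline
(\ep_1,\ep_2)&(+,+)&(-,-)&(+,-)&(-,+)\\
\hline
\omega_k^2&5-t&3+t&5+t&3-t\\
\hline
\text{order }5&29&5&19&11\\
\text{order }7&139&13&91&29\\
\hline
\end{array}
$$
Taking $\ell=29$ or $\ell=139$ rules out every possibility except ${\rm N}_{E/\Q}(y)=13\cdot91=7\cdot13^2$. But every conjugate of $y$ is a square in $K$, and hence so is its norm. This is impossible, since $\Q(\sqrt7)$ is ramified at $2$ and $K$ is not.
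\end{proof}

\medskip

\subsection{Proof of Proposition~\ref{prop-two}}
We first compare modes which have exactly one sign in common.

\begin{lem}\label{lem-one-sign}
If $\ep_1=\ep_2$ and $\ep_1'\ne\ep_2'$, then $k$ and $k'$ are inequivalent.
\end{lem}

\begin{proof}
Suppose they are equivalent, and put $\rho=t/s$. Then
$$
r+r^2=\frac{\rho}{1+\rho^2},\qquad r'=\frac1{1+\rho'},\qquad r'+1=\frac1{1+\rho'^{-1}} .
$$
So \eqref{eq-two} gives $\rho'^{\pm1}=\rho+1+\rho^{-1}$ for one choice of sign. That is,
$$
s'^{\mp1}\otimes t'^{\pm1}=s^{-1}\otimes t+1\otimes1+s\otimes t^{-1}.
$$
Assume that $s$ is not constant. As $s$ and $t$ do not both have order $5$, one of them takes at least three values. Its three powers on the right-hand side are linearly independent, while those of the other are not all proportional. Thus the right-hand side has rank at least two, a contradiction.

Hence $s=1$. Then $s'$ is constant too, so $s'=1$ and
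$$
t'^{\pm1}=(t^2+t+1)/t .
$$
In particular $t^2+t+1$ vanishes nowhere. Neither does $t+1$, because $3\nmid N_2$. We apply $\sigma_3$ to the last relation and eliminate $t'$. Write $h=\sigma_3(t)=t(t+1)^2$. For the upper sign we obtain
$$
0=(t^2+t+1)(t+1)^6+t^2(h^2+h+1)=(t^2+t+1)^2(t^3+t+1).
$$
Then $t$ has order $9$, contrary to $3\nmid N_2$. For the lower sign we obtain
$$
0=(t+1)^2(h^2+h+1)+(t^2+t+1)^3=t^3(t^2+t+1)(t^3+t^2+1).
$$
Then $t$ has order $7$. The values of $t'$ lie in $\F_8$, so $t'$ also has order $7$. This contradicts Lemma~\ref{lem-small}(b).
\end{proof}

Next we compare modes with the same signs.

\begin{lem}\label{lem-same-sign}
Suppose that $k\neq k'$ are equivalent and have the same signs. Then $\ep_1=\ep_2$, and both modes have orders $(3,5)$.
\end{lem}

\begin{proof}
Consider the units
$$
a=s'/s,\quad A=ss'\quad\text{in }R_1,\qquad\qquad b=t'/t,\quad B=tt'\quad\text{in }R_2 .
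$$
We have $r+r'=st(a+b)/(uu')$ and $r+r'+1=(A+B)/(uu')$. If $\ep_1\neq\ep_2$, then \eqref{eq-two} gives $a=b$. Both are then equal to the constant $1$, and $k=k'$. So $\ep_1=\ep_2$, and \eqref{eq-two} gives
\begin{equation}\label{eq-aA}
(a+b)(A+B)=0 .
\end{equation}
Passing to $\overline R_1\otimes\overline R_2$, we get $\overline a\otimes\overline B=\overline A\otimes\overline b$. If $\overline b=0$, then $t'=t$ and $\overline B\neq0$, so $\overline a=0$ and again $k=k'$. Hence $\overline b\ne0$.

Suppose that $\overline A\neq0$. Since we are working over $\F_2$, this forces $\overline a=\overline A$ and $\overline b=\overline B$. By \eqref{eq-aA}, the function $A+B$ takes its values in $\F_2$, so $A^2+A=B^2+B$ is constant. Therefore $A$, $B$, $a$, $b$ take their values in $\F_4$. So do $s^2=A/a$, $s'^2=Aa$ and $t^2=B/b$. Thus $t$ has order $5$. As $A$ is not constant, one of $s$, $s'$ also has order $5$, which contradicts coprimality.

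Hence $A=1$ and $\overline a\otimes\overline B=0$. Either $B=1$, or $a=1$. In the second case $a+b$ vanishes nowhere by Lemma~\ref{lem-values}(b), and \eqref{eq-aA} again gives $B=1$. By Lemma~\ref{lem-values}(d), $t$ and $t'$ have order $5$. Then $5\nmid N_1$, and the same lemma shows that $s$ and $s'$ have order $3$.
\end{proof}

We can now prove Proposition~\ref{prop-two}. If it fails, then by Lemmas~\ref{lem-classes} and~\ref{lem-ratio} there is a rational relation, with non-zero coefficients, between the frequencies of at least three equivalent modes. By Lemma~\ref{lem-one-sign}, any two of these modes have equal or opposite pairs of signs. So two of them, $k$ and $k'$, have the same signs. By Lemma~\ref{lem-same-sign} they are the two modes with orders $(3,5)$ and signs $(+,+)$, or the two with these orders and signs $(-,-)$. The table above shows that $\omega_k\omega_{k'}$ is $\sqrt{29}$ or $\sqrt5$.

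Any further mode $k''$ in the relation has the opposite signs. It does not have orders $(3,5)$, by Lemma~\ref{lem-small}(a). Hence it is unique, by Lemma~\ref{lem-same-sign}. Thus $\omega_{k''}$ is a rational combination of $\omega_k$ and $\omega_{k'}$, and
$$
\omega_{k''}^2\in\Q(\sqrt5,\sqrt{29}).
$$
It follows that $\omega_{k''}^2$ is fixed by $\sigma^2:\xi_N\mapsto\xi_N^4$. Now $\sigma^2(\omega_{k''}^2)$ is the squared frequency of the mode obtained from $k''$ by replacing each $\zeta_j''$ with its fourth power. By Lemma~\ref{lem-ratio} we get $(\zeta_j'')^4=(\zeta_j'')^{\pm1}$, so each order is $3$ or $5$. As $3\nmid N_2$, the orders of $k''$ are $(3,5)$. This contradiction proves the proposition.

\medskip

\section{The case $d\ge3$}\label{sec-three}

Together with Lemma~\ref{lem-classes} and Proposition~\ref{prop-two}, the following result completes the proof of Theorem~\ref{thm-ind}.

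\begin{prop}\label{prop-three}
Suppose that $d\ge3$ and that the sides are pairwise coprime and prime to $6$. Then equivalent modes are equal.
\end{prop}

Let $k$ and $k'$ be equivalent. In $\overline R_j$ we put
$$
a_j=\overline{s_j},\qquad b_j=\overline{s_j^2},\qquad a_j'=\overline{s_j'},\qquad b_j'=\overline{s_j'^2}.
$$
By Lemma~\ref{lem-values}(a) these vectors are non-zero, and $a_j=b_j$ only if $s_j$ has order $5$. Recall that two distinct non-zero vectors over $\F_2$ are linearly independent.

For a set $J$ of indices, \emph{projecting to $J$} means replacing the factor $R_j$ of $R$ by $\overline R_j$ for each $j\in J$. This kills every monomial that does not involve all the indices in $J$. Each monomial in \eqref{eq-main} involves at most three indices. Projecting to $\{1,2,3\}$ gives
\begin{equation}\label{eq-three}
\begin{split}
&b_1\otimes a_2'\otimes a_3'+a_1'\otimes b_2\otimes a_3'+a_1'\otimes a_2'\otimes b_3\\
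&\qquad=b_1'\otimes a_2\otimes a_3+a_1\otimes b_2'\otimes a_3+a_1\otimes a_2\otimes b_3' .
\end{split}
\end{equation}
The same holds for any three indices, so we may renumber freely.

\begin{lem}\label{lem-mod-const}
We have $a_j=a_j'$ for every $j$.
\end{lem}

\begin{proof}
First suppose that $a_1\neq a_1'$ and $a_2\neq a_2'$. For $j=1,2$, let $f_j$ be any linear form on $\overline R_j$ with $f_j(a_j)=1$ and $f_j(a_j')=0$. Applying $f_1$ and $f_2$ to \eqref{eq-three}, we obtain
$$
b_3'=\bigl(f_1(b_1')+f_2(b_2')\bigr)a_3 .
$$
So $b_3'=a_3$, and $f_1(b_1')+f_2(b_2')=1$ for all choices of $f_1$ and $f_2$. Thus $f_j(b_j')$ does not depend on the choice of $f_j$, which means that $b_j'$ lies in the span of $a_j$ and $a_j'$. We may also interchange $k$ and $k'$.

Therefore, for $j=1,2,3$, the span of $a_j$ and $a_j'$ is stable under squaring. Hence $1$, $s_j$, $s_j^2$, $s_j^4$ are linearly dependent, and $s_j$ takes at most four values. Its order is prime to $6$, so it is $5$ or $7$. This is impossible for three pairwise coprime orders.

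So we may assume that $a_j=a_j'$, and hence $b_j=b_j'$, for all $j\ge2$. Then \eqref{eq-three} becomes
$$
(b_1+b_1')\otimes a_2\otimes a_3=(a_1+a_1')\otimes(b_2\otimes a_3+a_2\otimes b_3).
$$
One of $s_2$, $s_3$, say $s_2$, does not have order $5$. Applying a linear form $f$ on $\overline R_2$ with $f(a_2)=0$ and $f(b_2)=1$ gives $(a_1+a_1')\otimes a_3=0$. Thus $a_1=a_1'$.
\end{proof}

\begin{lem}\label{lem-equal}
We have $s_j=s_j'$ for every $j$.
\end{lem}

\begin{proof}
Suppose not. By Lemmas~\ref{lem-mod-const} and~\ref{lem-values}(c), we may assume that $5\mid N_1$, that $s_1'=s_1+1$, and that $s_j'=s_j$ for $j\ge2$. Then $u'=u+1$, and \eqref{eq-main} becomes
$$
w=u^2(w+w')=u^2\Bigl(\eta_1'+\sum_{j\ge2}s_j+\sum_j(\eta_j+\eta_j')s_j^2\Bigr).
$$
Each monomial here involves at most two indices. Projecting to $\{2,3\}$ gives
$$
a_2\otimes a_3=b_2\otimes a_3+a_2\otimes b_3+c\,b_2\otimes b_3
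$$
for some $c\in\F_2$. Neither $s_2$ nor $s_3$ has order $5$, so these four tensors are linearly independent. This is a contradiction.
\end{proof}

It remains to compare the signs. Let $T$ be the set of $j$ with $\ep_j\neq\ep_j'$. By Lemma~\ref{lem-equal}, and since $R$ has no nilpotent elements, \eqref{eq-main} reduces to
$$
u\sum_{j\in T}s_j=0 .
$$
If $i\in T$ and $j\notin T$, then projecting to $\{i,j\}$ gives $a_i\otimes a_j=0$. If $T$ contains every index, then $u=0$, and projecting to $\{1\}$ gives $a_1=0$. Both conclusions are false. Hence $T$ is empty and $k=k'$, which proves Proposition~\ref{prop-three}.

\medskip

\section{The twist condition}\label{sec-twist}

\subsection{Proof of Theorem~\ref{thm-kam}}
We start with the parity of $\det L$. Part (a) below is well known in the theory of linear cellular automata; see Sutner \cite{sut}.

\begin{lem}\label{lem-det}
The integer $\det L$ is odd in each of the following cases.
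\begin{enumerate}
\item[(a)] $d=2$, and the sides are odd and coprime.
\item[(b)] The sides are distinct primes, with $N_j\equiv3\pmod4$ for $j<d$ and $N_d\equiv5\pmod8$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\det L=\prod_k\omega_k^2$, it is enough to show that $u$ vanishes nowhere for each mode. In case (a) we saw this in Section~\ref{sec-two}. In case (b), a value of $s_j$ lies in $\F_{2^f}$ if and only if $2^f\equiv\pm1\pmod{N_j}$. For $j<d$ this holds with the odd number $f=(N_j-1)/2$. For $j=d$ it forces $f$ to be even, because $\pm1$ are squares modulo $N_d$ and $2$ is not. So the values of $s_1+\cdots+s_{d-1}$ have odd degree over $\F_2$, and those of $s_d$ have even degree.
\end{proof}

\begin{lem}\label{lem-twist}
Suppose that the box is admissible and that $\det L$ is odd. Then $\mathcal B_2$ is non-degenerate for the $\beta$-model.
\end{lem}

\begin{proof}
The normal form exists by Theorem~\ref{thm-ind}. Since $\alpha=0$, the form $\mathcal B_2$ is the average of $(\beta/4)\sum_e\nabla q(e)^4$ over the angles $\vartheta_k$. Put $y_k=I_k/\omega_k$. The averages of $Q_k^2$ and $Q_k^4$ are $y_k$ and $3y_k^2/2$. Hence
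$$
\mathcal B_2=\frac{3\beta}{8}\sum_{k,l}M_{kl}\,y_ky_l,\qquad M_{kk}=G_{kk},\qquad M_{kl}=2G_{kl}\quad(k\neq l),
$$
where $G_{kl}=\sum_e\nabla\psi_k(e)^2\,\nabla\psi_l(e)^2$.

For $0<a,b<n$ we have
\begin{align*}
\frac8n\sum_{x=0}^{n-1}\sin^2\frac{ax\pi}{n}\,\sin^2\frac{bx\pi}{n}&=2+\delta_{a,b}+\delta_{a+b,n}=:S_n(a,b),\\
\frac8n\sum_{x=0}^{n-1}\cos^2\frac{a(2x+1)\pi}{2n}\,\cos^2\frac{b(2x+1)\pi}{2n}&=2+\delta_{a,b}-\delta_{a+b,n}=:C_n(a,b),
\end{align*}
where $\delta_{a,b}$ is the Kronecker symbol. Put $\lambda_j(k)=2-2\cos(k_j\pi/N_j)$. Taking a difference in direction $j$ replaces the $j$th sine in $\psi_k$ by $\lambda_j(k)^{1/2}\cos\bigl(k_j(2x_j+1)\pi/2N_j\bigr)$. Therefore
$$
2^dN\,G_{kl}=\sum_{j=1}^d\lambda_j(k)\,\lambda_j(l)\,C_{N_j}(k_j,l_j)\prod_{i\neq j}S_{N_i}(k_i,l_i).
$$
This lies in $\Z[\xi_N]$, so the off-diagonal entries of $2^dNM$ are divisible by $2$. On the diagonal all the factors $S$ and $C$ equal $3$, because the sides are odd. Thus
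$$
2^dN\,M_{kk}=3^d\sum_j\lambda_j(k)^2\equiv\Bigl(\sum_j\lambda_j(k)\Bigr)^2=\omega_k^4\pmod2 .
$$
It follows that $\det(2^dNM)\equiv(\det L)^2\equiv1\pmod 2$, and so $\det M\neq0$.
\end{proof}

For a general potential the cubic term contributes quadratically to $\mathcal B_2$. So the matrix of $\mathcal B_2$ in the variables $y_k$ is $(3\beta/8)M+\alpha^2M'$, where $M'$ depends only on the box. By Lemmas~\ref{lem-det}(a) and~\ref{lem-twist}, the polynomial $\det(3M/8+zM')$ does not vanish at $z=0$. Let $Z$ be the finite set of its real roots. If $\beta\ne0$ and $\alpha^2/\beta\notin Z$, then $\mathcal B_2$ is non-degenerate. Theorem~\ref{thm-kam} now follows from Theorems~\ref{thm-ind} and~\ref{thm-arnold}.

\medskip

\subsection{Proof of Corollary~\ref{cor-generic}}
Let $n$ be the number of bonds. We use the variables $y_k$, and consider the linear map
\begin{equation}\label{eq-map}
v\longmapsto(\partial_v\mathcal B_m)_{2n+1\le m\le4n}.
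\end{equation}
Its matrix has entries that are polynomials in finitely many Taylor coefficients of $V$. By Theorems~\ref{thm-ind} and~\ref{thm-russmann}, it is enough to find one potential for which the map is injective. We may then take $P$ to be a suitable maximal minor.

Take $V(r)=r^2/2+\sum_{m=2n+1}^{4n}r^{2m}$. The Poisson bracket of two terms of degree at least $4n+2$ has degree at least $8n+2$. So for $2n+1\le m\le4n$ the form $\mathcal B_m$ is simply the average of $\sum_e\nabla q(e)^{2m}$. The average of $Q_k^{2j}$ is $\binom{2j}{j}(y_k/2)^j$. Writing $c_k(e)=\nabla\psi_k(e)^2$, we find that the coefficient of $y_l^{m-1}$ in $\partial_v\mathcal B_m$ is
$$
\frac{m}{2^m}\binom{2m}{m}\sum_e\Bigl(v_l\,c_l(e)^m+m\,c_l(e)^{m-1}\sum_{k\ne l}v_k\,c_k(e)\Bigr).
$$
The sum is a linear combination of the sequences $c^m$ and $mc^m$, where $c$ runs over the distinct non-zero values of $c_l$. There are at most $2n$ such sequences. They form a basis of solutions of a linear recurrence, so they are linearly independent on any $2n$ consecutive integers. The coefficient of each $c^m$ is a positive multiple of $v_l$. Hence a vector in the kernel of \eqref{eq-map} has $v_l=0$ for every $l$, and the corollary follows.

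\section{Tool use}

No computer algebra or numerical computation was used. All the calculations above can be checked by hand.

\end{document}
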